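\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\imv}{\mathrm{imv}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\begin{center}
{\Large\bf The finest monotone refinement of the\\[3pt] $r$-Euler-Mahonian equidistribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Two permutation statistics form an $r$-Euler-Mahonian pair when their joint distribution is that of Rawlings's pair $(r\des,r\maj)$. Huang, Lin and Yan showed that $(\exc_r,\den_r)$ is such a pair. We prove that this equidistribution persists when one fixes the subword formed by the letters less than $r$ and the right-to-left minima. This is optimal: a statistic that is monotone in the weak order and compatible with deleting the largest letter can be adjoined to both pairs if and only if it is a function of that subword. We prove the corresponding statements for the whole gap-level family, and give versions of both for multipermutations.

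\section{Introduction}

Let $M=\{1^{k_1},\ldots,s^{k_s}\}$ be a multiset with all $k_i\ge1$, and list its elements as $a_1\le\cdots\le a_n$. We write $\Sy_M$ for the set of its rearrangements $w=w_1\cdots w_n$, and $\Sy_n$ when $M=[n]=\{1,\ldots,n\}$. Let $\inv(w)$ and $\imv(w)$ count the pairs $i<j$ with $w_i>w_j$ and with $w_i\ge w_j$, respectively. The symbol $\chi(\cdot)$ is $1$ on true statements and $0$ on false ones.

We recall the gap-level statistics, defined by Liu \cite{Liu1} for permutations and by Huang, Wen and Yan \cite{HWY} for words. Let $g,\ell,h\ge1$. A \emph{$g$-gap $\ell$-level descent} of $w$ is an index $i<n$ with $w_i\ge w_{i+1}+g$ and $w_{i+1}\ge\ell$. The number of these indices is $g\des_\ell(w)$. The statistic $g\maj_\ell(w)$ is their sum plus the number of inversions $(i,j)$ such that $w_i<w_j+g$ or $w_j<\ell$. Next, put
\[
I=\{i\mid w_i\ge a_i+g,\ w_i\ge h\},\qquad J=[n]\setminus I,\qquad B_i=|\{j\mid w_i-g<a_j<w_i\}|,
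\]
and let $w_I$ and $w_J$ be the subwords of $w$ in the places $I$ and $J$. Then
\begin{align*}
g\exc_\ell(w)&=|\{i\mid w_i\ge a_i+g,\ a_i\ge\ell\}|,\\
g\den_h(w)&=\sum_{i\in I}(i+B_i)+\imv(w_I)+\inv(w_J).
\end{align*}
A parameter equal to $1$ is omitted. Thus $\des$, $\maj$, $\exc$ and $\den$ are the classical statistics, $(r\des,r\maj)$ is the pair of Rawlings \cite{Raw}, and $(\exc_r,\den_r)$ is the $r$-level pair of Liu. For example, for $\pi=624513$ and $r=3$ we have $(r\des,r\maj)(\pi)=(2,10)$, $\exc_3(\pi)=2$ and
\[
\den_3(\pi)=1+3+4+\inv(645)+\inv(213)=11 .
\]

The equidistribution of $(\exc,\den)$ and $(\des,\maj)$, conjectured by Denert \cite{Den}, is due to Foata and Zeilberger \cite{FZ} for permutations and to Han \cite{Han} for words. Settling a conjecture of Liu \cite{Liu1}, Huang, Lin and Yan \cite{HLY} obtained the extension
\begin{equation}\label{eq:HLY}
\sum_{\pi\in\Sy_n}t^{\exc_r(\pi)}q^{\den_r(\pi)}=\sum_{\pi\in\Sy_n}t^{r\des(\pi)}q^{r\maj(\pi)} .
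\end{equation}
From now on we assume that
\[
g,\ell\ge1,\qquad 1\le h\le g+\ell,\qquad r=g+\ell-1 .
\]
Following work of Huang and Yan \cite{HY}, Liu \cite{Liu2} showed that \eqref{eq:HLY} holds with $(g\exc_\ell,g\den_h)$ on the left. Huang, Wen and Yan \cite{HWY} proved that this pair is equidistributed with $(g\des_\ell,g\maj_\ell)$ over every $\Sy_M$, and with $(r\des,r\maj)$ when $k_1=\cdots=k_s$. The earlier result closest to ours is due to Liu \cite{Liu3}: when $\ell=h=1$, the equidistribution holds on the words with a given multiset of weak right-to-left minima. He attributes to Butler the refinement by the number of right-to-left minima for permutations and $r=1$.

Our aim is to determine how much of a permutation can be held fixed in these identities. Call a letter $c$ of $\pi\in\Sy_n$ \emph{mobile} if $c\ge h$ and at least one of the following holds:
\begin{itemize}
\item at least $g$ letters smaller than $c$ lie to its right;
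\item some letter $a\le c-r$ lies to its right.
\end{itemize}
Let $\core(\pi)$ be the word obtained by deleting all mobile letters.

Identity \eqref{eq:HLY} is the case $g=1$, $\ell=h=r$. There the core is the subword consisting of the letters less than $r$ and the right-to-left minima, and it takes $(r-1)!\,2^{n-r+1}$ values for $2\le r\le n$. For example, $\core(624513)=213$ when $r=3$.

\begin{theorem}\label{thm:core}
The triples $(g\exc_\ell,g\den_h,\core)$ and $(r\des,r\maj,\core)$ are equidistributed over $\Sy_n$. On each fibre of $\core$, both $g\den_h$ and $r\maj$ are equidistributed with $\inv$.
\end{theorem}

To state the converse, recall that $u\le v$ in the \emph{weak order} on $\Sy_M$ if $u$ can be reached from $v$ by repeatedly exchanging two adjacent letters that stand in decreasing order. An \emph{ideal} is a subset closed under going down. For $X\subseteq\Sy_M$, let $X^{[d]}$ be the set of words obtained from those of $X$ by inserting the letters $s+1,\ldots,s+d$, once each, in arbitrary places.

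A permutation statistic $\st$ is \emph{monotone} if on each $\Sy_n$ it is an order-preserving map from the weak order to some poset. It is \emph{hereditary} if, for each $n$ and $\pi\in\Sy_n$, the value $\st(\pi)$ determines the value of $\st$ on $\pi$ with the letter $n$ deleted. We say that $\st$ \emph{can be adjoined} if $(g\exc_\ell,g\den_h,\st)$ and $(r\des,r\maj,\st)$ are equidistributed over $\Sy_n$ for all $n$.

\begin{theorem}\label{thm:opt}
For an ideal $X$ of $\Sy_n$, the following are equivalent.
\begin{itemize}
\item[\upshape(i)] $X$ is a union of fibres of $\core$.
\item[\upshape(ii)] $(g\exc_\ell,g\den_h)$ and $(r\des,r\maj)$ are equidistributed over $X^{[d]}$ for all $d\ge0$.
\item[\upshape(iii)] $g\den_h$ and $r\maj$ have the same sum over $X^{[d]}$ for two values of $d\ge n$.
\item[\upshape(iv)] $g\den_h$, $r\maj$ and $\inv$ have the same sum over $X$.
\end{itemize}
Moreover, $\core$ is monotone and hereditary, and a monotone hereditary statistic can be adjoined if and only if it is a function of $\core$ on each $\Sy_n$.
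\end{theorem}

Neither monotonicity nor heredity can be dropped (Remark \ref{rem:hyp}). Bj\"orner and Wachs \cite{BW} characterized the naturally labeled posets on whose linear extensions $\inv$ and $\maj$ are equidistributed. Corollary \ref{cor:poset} is a counterpart of their theorem for \eqref{eq:HLY}.

For $w\in\Sy_M$, let $\low(w)$ be the subword of those entries $w_i$ such that $w_i<h$, or $w_i<w_j+g$ for all $j>i$.

\begin{theorem}\label{thm:words}
The triples $(g\exc_\ell,g\den_h,\low)$ and $(g\des_\ell,g\maj_\ell,\low)$ are equidistributed over every $\Sy_M$. If $k_1=\cdots=k_s$, they are also equidistributed with $(r\des,r\maj,\low)$.
\end{theorem}

The words $w$ and $\low(w)$ have the same weak right-to-left minima. Hence Theorem \ref{thm:words} contains the results of \cite{HWY} and \cite{Liu3} quoted above. It is stronger even for $\ell=h=1$: when $g=2$, for instance, $\low$ distinguishes $132$ from $312$. We in fact prove it on the classes of a still finer equivalence relation, for which the converse holds on words as well (Theorems \ref{thm:bij} and \ref{thm:conv}).

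Our bijection is assembled from Han's commutation of biwords \cite{Han}. The new points are the control of which letters it exchanges, the description of the resulting classes, and the converse.

\section{Thresholds and Han's commutation}

\subsection{A common form of the statistics}

A \emph{threshold} is a positive integer or $\infty$. For a sequence $y=(y_1,\ldots,y_n)$ of thresholds and $w\in\Sy_M$, define
\begin{equation}\label{eq:D}
E(y,w)=\sum_j\chi(w_j>y_j),\qquad
D(y,w)=\inv(w)+\sum_{i<j}\bigl(\chi(w_j>y_j)-\chi(w_i>y_j)\bigr).
\end{equation}
These are Han's statistics of a biword \cite{Han}, written without cyclic intervals. Related statistics for Ferrers boards appear in \cite{Hag}.

A \emph{descent rule} is a map $m$ from positive integers to thresholds with $m(a)\ge a$ for all $a$. Put $\des_m(w)=|\{i<n\mid w_i>m(w_{i+1})\}|$ and
\[
\maj_m(w)=\sum_{i<n}i\,\chi\bigl(w_i>m(w_{i+1})\bigr)+|\{(i,j)\mid i<j,\ w_j<w_i\le m(w_j)\}| .
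\]
The statistics $\maj_m$ are those of Kasraoui \cite{Kas}. Their joint distributions with $\des_m$ over $\Sy_n$ were classified by Li and Zheng \cite{LZ}.

Given a sequence $x$ of $n$ thresholds and $0\le p\le n$, let $x^\circ$ be obtained from $x$ by replacing its first $p$ entries with $\infty$. To \emph{truncate} a threshold $\theta$ at $c$ is to replace it with $\min\{\theta,c\}$. We call $(x,p,m)$ \emph{matched} if, after truncation at $s$, the sequence $x^\circ$ is a rearrangement of $(m(a_1),\ldots,m(a_n))$.

In our applications,
\begin{equation}\label{eq:x}
x_j=\max\{a_j+g,\,h\}-1,\qquad p=|\{j\mid a_j<\ell\}|,
\end{equation}
and we are in one of two settings.
\begin{itemize}
\item[(A)] $M$ is arbitrary, $m(a)=\infty$ for $a<\ell$, and $m(a)=a+g-1$ for $a\ge\ell$. Here $(\des_m,\maj_m)=(g\des_\ell,g\maj_\ell)$.
\item[(B)] $k_1=\cdots=k_s$ and $m(a)=a+r-1$. Here $(\des_m,\maj_m)=(r\des,r\maj)$.
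\end{itemize}
Since $h\le g+\ell$, we have $x_j=a_j+g-1$ for $j>p$. In setting (A) this gives $x^\circ_j=m(a_j)$ for all $j$. In setting (B), the entries less than $s$ in either sequence are $r,\ldots,s-1$, each occurring $k_1$ times. So the triple is matched in both settings.

\begin{lemma}\label{lem:form}
Let $w\in\Sy_M$.
\begin{itemize}
\item[\upshape(i)] With $x$ and $p$ as in \eqref{eq:x}, we have $E(x^\circ,w)=g\exc_\ell(w)$ and $D(x,w)=g\den_h(w)$.
\item[\upshape(ii)] If $m$ is a descent rule and $y=(m(w_2),\ldots,m(w_n),\infty)$, then $E(y,w)=\des_m(w)$ and $D(y,w)=\maj_m(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both assertions about $E$ follow from the definitions.

(i) The sequence $x$ is weakly increasing, and $I=\{i\mid w_i>x_i\}$. If $i\in J$, no $j>i$ has $x_j<w_i$. If $i\in I$, then $x_j<w_i$ exactly when $j\le t_i$, where $t_i=|\{j\mid a_j\le w_i-g\}|$. Hence
\begin{equation}\label{eq:D1}
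D(x,w)=\inv(w)+\sum_{i\in I}(i-1)-\sum_{i\in I}(t_i-i).
\end{equation}
Observe that $w_j\le x_j\le x_i<w_i$ whenever $j<i$, $j\in J$ and $i\in I$. Let $Q=\imv(w_I)-\inv(w_I)$ and $K=\inv(w)-\inv(w_I)-\inv(w_J)$.

The sum $\sum_{i\in I}(t_i+B_i)$ counts the pairs $(i,j)$ with $i\in I$ and $w_j<w_i$. There are $\binom{|I|}2-Q$ such pairs with $j\in I$. By the observation, there are $\sum_{i\in I}(i-1)-\binom{|I|}2$ with $j\in J$ and $j<i$, and $K$ with $j\in J$ and $j>i$. Therefore
\[
\sum_{i\in I}t_i=\sum_{i\in I}(i-1-B_i)-Q+K,
\]
and substitution in \eqref{eq:D1} gives $D(x,w)=g\den_h(w)$.

(ii) Adding the vanishing terms with $i=j$ to \eqref{eq:D}, we get
\begin{equation}\label{eq:maj}
D(y,w)-\inv(w)=\sum_{j=1}^{n-1}\Bigl(j\,\chi\bigl(w_j>m(w_{j+1})\bigr)-|\{i\le j\mid w_i>m(w_{j+1})\}|\Bigr).
\end{equation}
The subtracted terms count exactly the inversions that are not counted in $\maj_m(w)$.
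\end{proof}

\subsection{Han's commutation}

A threshold $\theta$ \emph{separates} the letters $u$ and $v$ if $\min\{u,v\}\le\theta<\max\{u,v\}$. For $1\le i<n$, the map $T_i$ acts on a pair $(y,w)$ as follows. It always exchanges $y_i$ and $y_{i+1}$. It exchanges $w_i$ and $w_{i+1}$ if and only if exactly one of $y_i,y_{i+1}$ separates them. The map $T_i$ is an involution. We include a proof of its basic property.

\begin{lemma}[Han \cite{Han}]\label{lem:Han}
The map $T_i$ preserves $E$ and $D$.
\end{lemma}

\begin{proof}
Write $u=w_i$, $v=w_{i+1}$, $\eta=y_i$ and $\theta=y_{i+1}$. Put
\[
e=\chi(u>\eta)+\chi(v>\theta),\qquad f=\chi(u>v)+\chi(v>\theta)-\chi(u>\theta).
\]
By \eqref{eq:D}, neither $E-e$ nor $D-(i-1)e-f$ changes when $u,v$ are exchanged or when $\eta,\theta$ are exchanged. Also, $f=\chi(u<v)$ if $\theta$ separates $u$ and $v$, and $f=\chi(u>v)$ otherwise.

Suppose that both or neither of $\eta,\theta$ separate $u$ and $v$. Then
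\[
\chi(u>\eta)-\chi(v>\eta)=\chi(u>\theta)-\chi(v>\theta),
\]
so exchanging $\eta$ and $\theta$ preserves $e$ and $f$.

Otherwise each letter moves together with its threshold, so $e$ is preserved. In this case $u\ne v$, the order of the two letters is reversed, and the right-hand threshold changes from separating to non-separating or conversely. Thus $f$ is preserved too.
\end{proof}

\section{Proofs of Theorems \ref{thm:core} and \ref{thm:words}}

Fix a sequence $x$ of thresholds, not necessarily monotone, and a descent rule $m$. The exchange of the adjacent letters $w_i,w_{i+1}$ of $w$ is called
\begin{itemize}
\item an \emph{$x$-move} if they are separated by $x_j$ for some $j\ge i+1$;
\item an \emph{$m$-move} if they are separated by $m(w_j)$ for some $j\ge i+2$.
\end{itemize}
The reverse of a move is a move of the same kind. Write $w\approx w'$ if $w$ and $w'$ are connected by moves. For $m(a)=a$, the $m$-moves are the sylvester relations \cite{HNT}; see also \cite{BW}.

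\begin{theorem}\label{thm:bij}
If $(x,p,m)$ is matched, there is a bijection $\Phi:\Sy_M\to\Sy_M$ such that, for all $w$,
\[
\Phi(w)\approx w,\qquad \des_m(\Phi(w))=E(x^\circ,w),\qquad \maj_m(\Phi(w))=D(x,w).
\]
\end{theorem}

We obtain $\Phi$ by composing two maps. The first, which is in the spirit of Foata's transformation \cite{Foa}, removes the $p$ thresholds that do not contribute to $E(x^\circ,w)$.

\begin{framed}
\begin{center}{\bf The map $\alpha:\Sy_M\to\Sy_M$}\end{center}
Start from the pair $(y,w)$ with $y=x$. For $k=p,p-1,\ldots,1$, replace the current $y_1$ with $\infty$ and then apply $T_1,\ldots,T_{k-1}$ in this order. The final word is $\alpha(w)$.

For our running example $\pi=624513$ with $g=1$ and $\ell=h=3$, we have $x=(2,2,3,4,5,6)$ and $p=2$. The only commutation is $T_1$, with thresholds $\infty,2$ and letters $6,2$. It gives $\alpha(\pi)=264513$.
\end{framed}

\begin{lemma}\label{lem:alpha}
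For any $x$ and $p$, the map $\alpha$ is a bijection, and $\alpha(w)$ is obtained from $w$ by $x$-moves. Moreover, $E(x^\circ,\alpha(w))=E(x^\circ,w)$ and $D(x^\circ,\alpha(w))=D(x,w)$.
\end{lemma}

\begin{proof}
Before round $k$, the thresholds are
\[
(x_{p-k+1},\ldots,x_p,\underbrace{\infty,\ldots,\infty}_{p-k},x_{p+1},\ldots,x_n),
\]
and at the end they form $x^\circ$. At no stage do they depend on $w$, so each commutation acts bijectively on $\Sy_M$. The value of $D$ does not depend on $y_1$, and so it is preserved throughout by Lemma \ref{lem:Han}. The letters in places greater than $p$ do not move, which gives the assertion about $E$.

In round $k$, the map $T_t$ acts on the thresholds $\infty$ and $x_{p-k+1+t}$. It exchanges letters only if the latter separates them. Since $p-k+1+t\ge t+1$, such an exchange is an $x$-move.
\end{proof}

The second map rearranges $x^\circ$ into the sequence of Lemma \ref{lem:form}(ii). It adapts the sorting procedure of \cite{Han,FH} to an arbitrary descent rule. We use the convention $m(w_{n+1})=\infty$.

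\begin{framed}
\begin{center}{\bf The map $\beta:\Sy_M\to\Sy_M$}\end{center}
Start from the pair $(y,w)$ with $y=x^\circ$. For $k=n,n-1,\ldots,1$, perform the following steps on the current pair.
\begin{itemize}
\item Step 1: Put $c_k=\max\{w_1,\ldots,w_k\}$. Find the largest $i\le k$ such that $y_i$ and $m(w_{k+1})$ agree after truncation at $c_k$.
\item Step 2: Carry $y_i$ to place $k$ by applying $T_i,\ldots,T_{k-1}$ in this order.
\end{itemize}
The final word is the image of $w$ under $\beta$.

In the running example $m(a)=a+2$. Only rounds $4$, $3$ and $2$ have an effect:
\begin{align*}
\begin{pmatrix}\infty&\infty&3&4&5&6\\2&6&4&5&1&3\end{pmatrix}
&\xrightarrow{T_3}\begin{pmatrix}\infty&\infty&4&3&5&6\\2&6&5&4&1&3\end{pmatrix}\\
\xrightarrow{T_2}\begin{pmatrix}\infty&4&\infty&3&5&6\\2&6&5&4&1&3\end{pmatrix}
&\xrightarrow{T_1}\begin{pmatrix}4&\infty&\infty&3&5&6\\6&2&5&4&1&3\end{pmatrix}.
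\end{align*}
The result $625413$ has $(3\des,3\maj)=(2,11)$ and core $213$.
\end{framed}

\begin{lemma}\label{lem:beta}
If $(x,p,m)$ is matched, then $\beta$ is a well-defined bijection with $\beta(w)\approx w$, $\des_m(\beta(w))=E(x^\circ,w)$ and $\maj_m(\beta(w))=D(x^\circ,w)$.
\end{lemma}

\begin{proof}
We establish three facts.

\smallskip
\noindent{\bf Fact 1.} \emph{Before round $k$, the multisets $\{y_1,\ldots,y_k,\infty\}$ and $\{m(w_1),\ldots,m(w_{k+1})\}$ agree after truncation at $c_k$, and the index required in Step 1 exists.}

For $k=n$, the multisets agree because the triple is matched. Suppose they agree before round $k$. Since $m(c_k)\ge c_k$, one of $m(w_1),\ldots,m(w_k)$ truncates to $c_k$. Cancel it against $\infty$. The truncation of $m(w_{k+1})$ is then seen to occur among those of $y_1,\ldots,y_k$, so the index exists.

Step 2 only permutes the first $k$ letters and the first $k$ thresholds. After it we may cancel $y_k$ against $m(w_{k+1})$ in the original two multisets. Truncating further at $c_{k-1}\le c_k$ gives the agreement before round $k-1$.

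\smallskip
\noindent{\bf Fact 2.} \emph{The values of $c_k$ and $w_{k+1}$ used in round $k$ are those of the final word.}

Indeed, round $k$ and the later rounds only permute the first $k$ letters.

\smallskip
\noindent{\bf Fact 3.} \emph{Every exchange of letters is a move.}

Suppose $T_t$ exchanges letters in round $k$, so that $t+1\le k$. One of the two thresholds involved separates these letters. If it is the one being carried, then $m(w_{k+1})$ also separates them, since both letters are at most $c_k$. Then $k<n$, and we have an $m$-move. The other threshold, in place $t+1$, has not been chosen in any round, so it has never moved to the right. It is therefore $x_j^\circ$ for some $j\ge t+1$. If it separates the letters, it is finite and equals $x_j$, and we have an $x$-move.

\smallskip
Fact 3 gives $\beta(w)\approx w$. Let $(y^*,w^*)$ be the final pair. By Fact 2, for each $k$ the thresholds $y^*_k$ and $m(w^*_{k+1})$ compare in the same way with $w^*_1,\ldots,w^*_k$. These are the only comparisons involving $y_k^*$ in \eqref{eq:D}. Lemmas \ref{lem:form}(ii) and \ref{lem:Han} now give the two equalities.

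Finally, by Fact 2, the word $w^*$ determines successively the index chosen in round $n$, the thresholds after that round, the index chosen in round $n-1$, and so on. It thus determines $y^*$ and the whole list of involutions applied. Undoing them recovers $w$, so $\beta$ is injective and hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
Take $\Phi=\beta\circ\alpha$ and combine Lemmas \ref{lem:alpha} and \ref{lem:beta}.
\end{proof}

It remains to identify the classes. For $\pi\in\Sy_n$, let $\widehat\pi$ consist of the mobile letters of $\pi$ in decreasing order, followed by $\core(\pi)$.

\begin{lemma}\label{lem:class}
Assume setting {\upshape(B)} with $M=[n]$. Then $\pi\approx\widehat\pi$ for every $\pi$, and $\pi\approx\sigma$ if and only if $\core(\pi)=\core(\sigma)$.
\end{lemma}

\begin{proof}
Consider two adjacent letters $b<c$, in either order, in places $i,i+1$. Call this pair \emph{loose} if one of the following holds:
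\begin{itemize}
\item[(1)] $c\ge h$, and at least $g$ letters smaller than $c$ lie to the right of the pair;
\item[(2)] some letter $a\le c-r$ lies to the right of the pair.
\end{itemize}
In case (2) we also have $c\ge r+1\ge h$. When a loose pair is exchanged, $c$ is mobile before and after, and every other letter keeps the same set of smaller letters on its right. Hence the core does not change.

\smallskip
\noindent{\bf Fact A.} \emph{Every move exchanges a loose pair.}

For an $x$-move we have $c>x_{i+1}$, so $c\ge h$ and $c\ge i+1+g$. At most $i$ of the $c-1$ smaller letters lie in the first $i+1$ places, and (1) follows. An $m$-move satisfies (2).

\smallskip
\noindent{\bf Fact B.} \emph{Two permutations that differ by exchanging a loose pair are equivalent.}

We treat case (1) by downward induction on $c$. Suppose some letter larger than $c$ lies to the left of the pair, and let $e$ be the rightmost one. Carry $e$ to the place just after the pair. Each letter it passes is at most $c$, so each exchange is of type (1) with larger letter $e$. By induction, this keeps each of the two permutations in its class.

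Repeating, we may assume that the first $i+1$ letters are all at most $c$. Then $i+1\le c-g$. The threshold $x_{c-g}=c-1$ separates $b$ and $c$, so the exchange is an $x$-move.

In case (2), put $\theta=m(a)=a+r-1<c$. If $b\le\theta$, the exchange is an $m$-move. Otherwise, take the letters at most $\theta$ that lie to the left of the pair, rightmost first, and carry each to the place just after the pair. They pass only letters greater than $\theta$, and $a$ stays to their right. So these exchanges are $m$-moves in both permutations. Now $1,\ldots,\theta$ all lie to the right of the pair. As $\theta\ge r\ge g$, we are in case (1).

\smallskip
By Fact A, equivalent permutations have the same core. Conversely, as long as some mobile letter has a smaller left neighbour, the two form a loose pair, and we exchange them. This increases $\inv$, so the process stops. At that point the left neighbour of a mobile letter, if any, is larger, and is therefore mobile too. So we have reached $\widehat\pi$, and $\pi\approx\widehat\pi$ by Fact B. Since $\widehat\pi$ depends only on $n$ and $\core(\pi)$, the lemma follows.
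\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
The first assertion follows from Theorem \ref{thm:bij} in setting (B), with Lemmas \ref{lem:form} and \ref{lem:class}. For the second, apply Lemma \ref{lem:alpha} with $p=n$, and note that $D((\infty,\ldots,\infty),w)=\inv(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
By Theorem \ref{thm:bij} and Lemma \ref{lem:form}, it is enough to show that moves preserve $\low$ in settings (A) and (B). Let a move exchange $b<c$ in places $i,i+1$. We claim that $c\ge h$ and that some letter at most $c-g$ lies to the right of the pair.

For an $x$-move, $c>x_{i+1}$ gives $c\ge h$ and $a_{i+1}\le c-g$. So at least $i+1$ entries are at most $c-g$, and at most $i$ of them lie in the first $i+1$ places. For an $m$-move, some letter $a$ to the right of the pair has $m(a)<c$. In both settings this forces $c\ge a+g$ and $c\ge g+\ell\ge h$.

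Thus this occurrence of $c$ is omitted from $\low$ before and after the move. Every other entry keeps the same smaller entries on its right, so $\low$ is unchanged.
\end{proof}

\begin{remark}
On words, $\approx$ can be strictly finer than $\low$ even for the classical pairs $(\exc,\den)$ and $(\des,\maj)$. For $g=\ell=h=1$, the words $33231$ and $33321$ have the same weak right-to-left minima, but neither admits a move.
\end{remark}

\section{Proof of Theorem \ref{thm:opt}}

Throughout this section we assume setting (A), or setting (B) with $M=[n]$. Either assumption is preserved when the letters $s+1,\ldots,s+d$ are added to $M$. By \eqref{eq:x}, this leaves $x_1,\ldots,x_n$ unchanged, and the new thresholds satisfy $x_j>s$ for $j>n$.

\begin{theorem}\label{thm:conv}
For an ideal $X$ of $\Sy_M$, the following are equivalent.
\begin{itemize}
\item[\upshape(i)] $X$ is a union of classes of $\approx$.
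\item[\upshape(ii)] $(g\exc_\ell,g\den_h)$ and $(\des_m,\maj_m)$ are equidistributed over $X^{[d]}$ for all $d\ge0$.
\item[\upshape(iii)] $g\den_h$ and $\maj_m$ have the same sum over $X^{[d]}$ for two values of $d\ge n$.
\item[\upshape(iv)] $g\den_h$, $\maj_m$ and $\inv$ have the same sum over $X$.
\end{itemize}
\end{theorem}

We may assume $X\neq\emptyset$. For $Y=X^{[d]}$, let $\Delta_{\den}(Y)$ and $\Delta_{\maj}(Y)$ be the averages over $Y$ of $g\den_h-\inv$ and $\maj_m-\inv$. Let $\delta_i(\theta,Y)$ be the average over $Y$ of $\chi(w_{i+1}>\theta)-\chi(w_i>\theta)$. Telescoping in \eqref{eq:D} gives
\begin{equation}\label{eq:tel}
D(y,w)-\inv(w)=\sum_{i<j}i\,\bigl(\chi(w_{i+1}>y_j)-\chi(w_i>y_j)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:mean}
\Delta_{\den}(Y)=\sum_{i<j}i\,\delta_i(x_j,Y).
\end{equation}

\begin{lemma}\label{lem:pos}
All the numbers $\delta_i(\theta,X)$, $\Delta_{\den}(X)$ and $\Delta_{\maj}(X)$ are nonnegative. We have $\Delta_{\den}(X)=0$ if and only if $X$ is closed under $x$-moves, and $\Delta_{\maj}(X)=0$ if and only if $X$ is closed under $m$-moves.
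\end{lemma}

\begin{proof}
Since $X$ is an ideal, exchanging the letters in places $i,i+1$ is an injection
\[
\{w\in X\mid w_i>\theta\ge w_{i+1}\}\longrightarrow\{w\in X\mid w_i\le\theta<w_{i+1}\}.
\]
Hence $\delta_i(\theta,X)\ge0$. Equality holds exactly when $X$ is closed under exchanging letters in places $i,i+1$ that are separated by $\theta$. The claims about $\Delta_{\den}$ follow from \eqref{eq:mean}.

For $\Delta_{\maj}$, use \eqref{eq:tel} with $y_j=m(w_{j+1})$. The terms with $j=n$ vanish. For $i<j<n$ the exchange does not affect $w_{j+1}$, so the same injection applies with $m(w_{j+1})$ in place of $\theta$.
\end{proof}

\begin{lemma}\label{lem:ins}
We have $\Delta_{\maj}(X^{[d]})=\Delta_{\maj}(X)$ for all $d$. If $\Delta_{\den}(X)=0$, then $\Delta_{\den}(X^{[d]})=0$ for all $d$. If $\Delta_{\den}(X)>0$, then $\Delta_{\den}(X^{[d]})$ is strictly decreasing for $d\ge n$.
\end{lemma}

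\begin{proof}
Put $N=n+d$, $Y=X^{[d]}$ and $Y^+=X^{[d+1]}$. Each word of $Y^+$ arises exactly once by inserting the new largest letter $z$ into one of the $N+1$ spaces of a word $w\in Y$.

By \eqref{eq:maj}, the difference $\maj_m(w)-\inv(w)$ is a sum over the entries of $w$. The first entry contributes $0$, and for $j\ge2$ the entry $w_j$ contributes
\[
(j-1)e-|\{i<j\mid w_i>m(w_j)\}|,\qquad\text{where } e=\chi\bigl(w_{j-1}>m(w_j)\bigr).
\]
After the insertion, $z$ contributes $0$ because $m(z)\ge z$, and $w_1$ still contributes $0$. For $j\geq 2$, put $\zeta=\chi(z>m(w_j))$. The contribution of $w_j$ changes by $(j-1)(\zeta-e)$ if $z$ is placed immediately before it. It changes by $e-\zeta$ for each of the other $j-1$ spaces on its left, and is unchanged for the spaces on its right. These changes sum to zero, so $\Delta_{\maj}(Y^+)=\Delta_{\maj}(Y)$.

Now fix $\theta$, and let $\mu_i$ and $\mu_i^+$ be the averages of $\chi(w_i>\theta)$ over $Y$ and $Y^+$. According to the place of $z$,
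\[
(N+1)\mu_i^+=\chi(z>\theta)+(N+1-i)\mu_i+(i-1)\mu_{i-1}.
\]
Here and below, terms with coefficient zero are omitted. Taking differences, we get for $1\le i\le N$
\begin{equation}\label{eq:rec}
(N+1)\,\delta_i(\theta,Y^+)=(N-i)\,\delta_i(\theta,Y)+(i-1)\,\delta_{i-1}(\theta,Y).
\end{equation}
By Lemma \ref{lem:pos} and induction, every $\delta_i(\theta,X^{[d]})$ is nonnegative. For $\theta>s$ these numbers vanish at $d=0$, and hence for all $d$. So only the terms with $j\le n$ contribute to \eqref{eq:mean}. Substituting \eqref{eq:rec} and using $i(N-i)+(i+1)i=i(N+1)$, we find
\begin{equation}\label{eq:drop}
\Delta_{\den}(Y^+)=\Delta_{\den}(Y)-\frac1{N+1}\sum_{j=2}^nj(j-1)\,\delta_{j-1}(x_j,Y).
\end{equation}

If $\Delta_{\den}(X)=0$, then $\delta_i(x_j,X)=0$ for all $i<j\le n$, and by \eqref{eq:rec} the same holds for every $X^{[d]}$. Otherwise $\delta_i(x_j,X)>0$ for some $i<j\le n$. Then \eqref{eq:rec} gives $\delta_{j-1}(x_j,X^{[d]})>0$ for all $d\ge j-1-i$, and \eqref{eq:drop} gives the strict decrease.
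\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Lemma \ref{lem:pos} shows that (i) and (iv) are equivalent, and (ii) clearly implies (iii).

Assume (iii), so that $\Delta_{\den}(X^{[d]})=\Delta_{\maj}(X^{[d]})$ for two values of $d\ge n$. By Lemma \ref{lem:ins} the right side is constant in $d$, so the left side is not strictly decreasing. The same lemma then forces $\Delta_{\den}(X)=0$, and in turn $\Delta_{\maj}(X)=0$. This is (iv).

Assume (i), and consider a move on a word of $X^{[d]}$. If it involves a letter greater than $s$, it does not change the subword of letters at most $s$. Otherwise its separating threshold is less than $s$. That threshold is then $x_j$ with $j\le n$, or $m(a)$ with $a\le s$. Deleting the letters greater than $s$ can only shift the pair to the left, so the exchange is still a move on the subword. Hence $X^{[d]}$ is a union of classes, and Theorem \ref{thm:bij} gives (ii).
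\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The equivalence of (i)--(iv) is Theorem \ref{thm:conv} combined with Lemma \ref{lem:class}.

Whether a letter is mobile depends only on the set of smaller letters on its right. So taking the core commutes with deleting $n$, and $\core$ is hereditary.

Regard inversions as pairs of letters. By the proof of Lemma \ref{lem:class}, the inversions of $\widehat\pi$ are those of $\pi$ together with all pairs $(c,b)$ in which $b<c$ and $c$ is mobile. Both sets grow as $\pi$ goes up in the weak order. Since $\widehat\pi$ and $\core(\pi)$ determine each other, $\core$ is monotone when its values are ordered by inclusion of the inversion sets of the $\widehat\pi$.

Every function of $\core$ can be adjoined, by Theorem \ref{thm:core}. Conversely, suppose that $\st$ is monotone and hereditary and can be adjoined. For $\pi\in\Sy_n$, the set $X=\{\sigma\in\Sy_n\mid\st(\sigma)\le\st(\pi)\}$ is an ideal. By heredity, each $X^{[d]}$ is a union of fibres of $\st$. So (ii) holds, and therefore (i) holds. Thus $\core(\sigma)=\core(\pi)$ implies $\st(\sigma)\le\st(\pi)$, and by symmetry $\st(\sigma)=\st(\pi)$.
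\end{proof}

A poset $P$ on $[n]$ is \emph{naturally labeled} if $b<_Pc$ implies $b<c$. Its linear extensions, read as words, form an ideal $\mathcal L(P)$ of $\Sy_n$. The set $\mathcal L(P)^{[d]}$ consists of the linear extensions of $P$ with isolated elements $n+1,\ldots,n+d$ added.

\begin{corollary}\label{cor:poset}
Let $P$ be naturally labeled, and put $U_c=\{b<c\mid b\not<_Pc\}$. The pairs $(g\exc_\ell,g\den_h)$ and $(r\des,r\maj)$ are equidistributed over $\mathcal L(P)^{[d]}$ for all $d\ge0$ if and only if every non-minimal element $c\ge h$ satisfies
\[
|U_c|<g\qquad\text{and}\qquad b>c-r\ \text{ for all } b\in U_c .
\]
For $(\exc_r,\den_r)$, this says that every $c\ge r$ is either minimal or above all of $1,\ldots,c-1$.
\end{corollary}

\begin{proof}
In any linear extension, the smaller letters to the right of $c$ form a subset of $U_c$. They form all of $U_c$ in an extension that begins with the elements $b\le_Pc$. So the condition says that only minimal elements of $P$ are ever mobile.

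If it holds, then by Fact A every move on a linear extension exchanges a minimal element with a smaller letter. These are incomparable in $P$, so $\mathcal L(P)$ is a union of classes.

Conversely, let $\mathcal L(P)$ be a union of classes, and let $c$ be mobile in $\pi\in\mathcal L(P)$. Then $\widehat\pi\in\mathcal L(P)$, and only larger letters precede $c$ in $\widehat\pi$. Hence $c$ is minimal. Now apply Theorem \ref{thm:conv}.
\end{proof}

\begin{remark}\label{rem:hyp}
Both hypotheses in the last assertion of Theorem \ref{thm:opt} are needed, already for $g=\ell=h=1$.

The pairs $(\exc,\den)$ and $(\des,\maj)$ coincide on the ideal $\{123,132\}$, although $132$ and $312$ have the same core. The statistic that is $1$ on the rest of $\Sy_3$ and $0$ on all other permutations is monotone and can be adjoined. It is not a function of $\core$. This also shows that (ii) cannot be weakened to the single value $d=0$. We do not classify the ideals satisfying that weaker condition.

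Next let $\sigma=7213465$ and $\tau=7132546$, whose cores are $1345$ and $1246$. Both have $(\des,\maj)=(3,9)$. By Carlitz's insertion lemma \cite{Car}, the insertions of $N+1$ into $\pi\in\Sy_N$ increase $(\des,\maj)$ by $(\chi(c>\des(\pi)),c)$ for $c=0,\ldots,N$. So $(\des,\maj)$ has the same distribution over $\{\sigma\}^{[d]}$ and $\{\tau\}^{[d]}$.

The same is true of $(\exc,\den)$. To see this, insert the new letters in the same places of $\sigma$ and $\tau$. The letters $1,\ldots,6$ are never excedance letters, and $\inv(213465)=\inv(132546)$.

Let $X$ be the class of $\sigma$ with $\sigma$ replaced by $\tau$. It follows that the two pairs are equidistributed over every $X^{[d]}$. The indicator of $\bigcup_dX^{[d]}$ is therefore a hereditary statistic that can be adjoined. It cannot be adjoined together with $\core$, because the two jointly single out $\tau$, and $\exc(\tau)=1\ne\des(\tau)$. Without monotonicity, then, there is no finest hereditary refinement at all.
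\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BW} A. Bj\"orner and M.L. Wachs, Permutation statistics and linear extensions of posets, \emph{J. Combin. Theory Ser. A} 58 (1991), 85--114.
\bibitem{Car} L. Carlitz, A combinatorial property of $q$-Eulerian numbers, \emph{Amer. Math. Monthly} 82 (1975), 51--54.
\bibitem{Den} M. Denert, The genus zeta function of hereditary orders in central simple algebras over global fields, \emph{Math. Comp.} 54 (1990), 449--465.
\bibitem{Foa} D. Foata, On the Netto inversion number of a sequence, \emph{Proc. Amer. Math. Soc.} 19 (1968), 236--240.
\bibitem{FH} D. Foata and G.-N. Han, Transformations on words, \emph{J. Algorithms} 28 (1998), 172--191.
\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler-Mahonian, \emph{Stud. Appl. Math.} 83 (1990), 31--59.
\bibitem{Hag} J. Haglund, $q$-Rook polynomials and matrices over finite fields, \emph{Adv. Appl. Math.} 20 (1998), 450--487.
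\bibitem{Han} G.-N. Han, Une transformation fondamentale sur les r\'earrangements de mots, \emph{Adv. Math.} 105 (1994), 26--41.
\bibitem{HNT} F. Hivert, J.-C. Novelli and J.-Y. Thibon, The algebra of binary search trees, \emph{Theoret. Comput. Sci.} 339 (2005), 129--165.
\bibitem{HLY} K. Huang, Z. Lin and S.H.F. Yan, On a conjecture concerning the $r$-Euler-Mahonian statistic on permutations, arXiv:2408.04185.
\bibitem{HWY} K. Huang, Y. Wen and S.H.F. Yan, Further refinements of Euler-Mahonian statistics for multipermutations, arXiv:2601.20201.
\bibitem{HY} K. Huang and S.H.F. Yan, Further results on $r$-Euler-Mahonian statistics, arXiv:2501.12083.
\bibitem{Kas} A. Kasraoui, A classification of Mahonian maj-inv statistics, \emph{Adv. Appl. Math.} 42 (2009), 342--357.
\bibitem{LZ} T.X. Li and Y. Zheng, Graphical descent--maj--inv distributions: classification and $q$-hit polynomials, arXiv:2612.10295.
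\bibitem{Liu1} S.-H. Liu, $r$-Euler-Mahonian statistics on permutations, \emph{J. Combin. Theory Ser. A} (2024).
\bibitem{Liu2} S.-H. Liu, New $r$-Euler--Mahonian statistics involving Denert's statistic, arXiv:2508.12717.
\bibitem{Liu3} S.-H. Liu, Mahonian statistics on words with fixed weak right-to-left minima and on permutations with a fixed descent set, arXiv:2604.18979.
\bibitem{Raw} D. Rawlings, The $r$-major index, \emph{J. Combin. Theory Ser. A} 31 (1981), 175--183.
\end{thebibliography}

\end{document}
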